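\documentclass[a4paper, 11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\EE{\mathbb E}
\def\CP{\mathbb{C}P}
\def\m{\mathfrak m}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\pp{\langle p\rangle}
\def\gl{\mathrm{gl}_1}
\def\lra{\longrightarrow}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\End}{End}

\title[Iwahori level structures from centres]{Iwahori level structures from centres of quotient ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a Lubin--Tate spectrum with algebraically closed residue field. We show, at all
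heights and primes, that the deformation rings with Iwahori and with pro-$p$ Iwahori level
structure are realized by $\EE_2$-algebras over $E$. Each of them is the topological
Hochschild cohomology of a Morava $K$-theory. We then prove that no regular finite
extension of the pro-$p$ Iwahori ring, other than the ring itself, can be realized. As
examples, we settle the realization problem for the levels $\Gamma(p^r)$, $\Gamma_1(p^r)$
and $\Gamma_0(p^r)$.
\end{abstract}

\maketitle

\section{Introduction}

Regular quotients of even $\EE_\infty$-rings carry many products, and these are often not
commutative. Strickland \cite{strickland} introduced an obstruction to commutativity.
Jeanneret and W\"uthrich \cite{jw} extended it to a bilinear form, whose Clifford algebra
is the homology algebra of the quotient. For an $\EE_1$-algebra $K$ there is a finer
measure of commutativity, the topological Hochschild cohomology or \emph{centre} $Z(K)$. It
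is an $\EE_2$-algebra.

The main examples are the $2$-periodic Morava $K$-theories $E/\m$, where $E$ is a
Lubin--Tate spectrum of height $n$ and $\m\subset E_0$ is the maximal ideal. Following
Baker and Lazarev \cite{bl}, Angeltveit \cite{angeltveit} showed that the centre is $E$ for
sufficiently non-commutative structures. For other structures he found ramified extensions
of $E$. At height one he proved that their degree is at most $p-1$. For the
$2(p^n-1)$-periodic theory $K(n)$ he conjectured the degree $(p-1)(p^2-1)\cdots(p^n-1)$.
This raises the question which ramified extensions of $E_0$ occur as centres.

The most important ramified extensions of $E_0$ are the rings of the Lubin--Tate tower,
which classify deformations with level structure \cite{drinfeld}. Devalapurkar
\cite{devalapurkar} proved that the tower does not lift to $\EE_\infty$-algebras over $E$.
Ma and Zhu \cite{mz} study spectral moduli problems for level structures. Our problem
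differs from theirs in that we prescribe all homotopy groups: we call an $E_0$-algebra $A$
\emph{realizable} if some $\EE_2$-$E$-algebra has homotopy ring $A\otimes_{E_0}E_*$. The
purpose of this article is to show that the tower is realizable at Iwahori level, by
centres of Morava $K$-theories, and that this cannot be pushed beyond the pro-$p$ Iwahori
level.

\smallskip

Assume that the residue field of $E_0$ is algebraically closed. Let $D_n$ be Drinfeld's
ring of level $p$, with its action of $GL_n(\F_p)$. The \emph{Iwahori ring} is the ring of
invariants of the upper triangular matrices. The \emph{pro-$p$ Iwahori ring} is the ring of
invariants of the unipotent ones. Both are regular.

\begin{thm*}
For every height and prime, the Iwahori ring and the pro-$p$ Iwahori ring are realizable.
For each of them there is an $\EE_1$-$E$-algebra structure on $E/\m$ whose centre realizes
it.
\end{thm*}

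More generally, we realize the rings of partial flags of length $s$ by centres of the
regular quotient $E/(p,v_1,\dots,v_{s-1})$, see Theorem \ref{main}. The pro-$p$ Iwahori
ring has degree $(p-1)(p^2-1)\cdots(p^n-1)$ over $E_0$. This gives a modular meaning to the
number in Angeltveit's conjecture, although we do not prove that conjecture.

By a \emph{regular extension} we mean a regular local ring which contains $E_0$ and is
finite over it. In the second part of the article we prove:

\begin{thm*}
Let $A$ be a realizable regular extension.
\begin{enumerate}
\item If $A$ contains the pro-$p$ Iwahori ring, then it is equal to it.
\item If $A$ is generated over $E_0$ by one element, then its degree is at most $p^n-1$.
\item If $A$ is realized by an $\EE_\infty$-$E$-algebra, then $A=E_0$.
\end{enumerate}
\end{thm*}

It follows for $n\geq2$ and $r\geq1$ that the levels $\Gamma_0(p^r)$ and $\Gamma_1(p^r)$
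are realizable exactly when $r=1$, and that $\Gamma(p^r)$ is never realizable. Our
realizations depend on choices, and we do not claim that the Morava stabilizer group acts
on them.

\smallskip

Several ingredients come from earlier work. Quotient rings were presented as Thom spectra
over tori by Hopkins and Lurie \cite{hl}, and over unitary groups by Basu, Sagave and
Schlichtkrull \cite{bss}. Klang \cite{klang} describes the Hochschild cohomology of Thom
spectra through conjugation actions. Our formula for the centre is modelled on the Jacobian
ring of a category of matrix factorizations \cite{dyckerhoff}, and Section \ref{morita} on
Kn\"orrer periodicity \cite{knoerrer}. The new step is to use unitary groups to make the
cosets of subgroups of the formal group into critical points of a ``potential''. We then
cut out the level ring with Lagrange multipliers.

Section \ref{twistings} introduces these potentials, which we call twistings, and computes
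the centres of their Thom spectra. Section \ref{realization} contains the proof of the
first theorem and Section \ref{obstructions} that of the second. Section \ref{examples}
treats the classical levels. The commutative algebra of the level rings is in an appendix.

\subsection{Notation and conventions}\label{notation}
We work in the framework of \cite{lurie}. Throughout, $E$ is the Lubin--Tate
$\EE_\infty$-ring \cite{gh} of a formal group of height $n\geq1$ over an algebraically
closed field $\kappa$ of characteristic $p$. The maximal ideal of a local ring $A$ is
$\m_A$, and $\m=\m_{E_0}$.

We fix a coordinate $t\in E^0(\CP^\infty)$ whose formal group law $F$ is $p$-typical, and
write $[p](t)=\sum^F v_jt^{p^j}$ with $v_0=p$. Put $I_s=(v_0,\dots,v_{s-1})$. Then
$I_n=\m$, the element $v_n$ is a unit, and $[\omega](t)=\omega t$ for
$\omega\in\mu_{p-1}\subset\Z_p$. With $\pp(t)=[p](t)/t$ we have
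\begin{align}
F(x,y)&\equiv x+y &&\bmod\ \m+(x,y)^{p^n},\label{additive}\\
\pp(t)&\equiv \textstyle\sum_{j<n}v_jt^{p^j-1} &&\bmod\ \m^2+(t^{p^n-1}).\label{pseries}
\end{align}
An element of $E_0$ has \emph{type} $j<n$ if it lies in $I_{j+1}+\m^2$ but not in
$I_j+\m^2$. Units have type $n$.

The centre $Z(K)$ of an $\EE_1$-$E$-algebra $K$ is the endomorphism algebra of the identity
functor of the $E$-linear $\infty$-category $\Mod_K$. It is an $\EE_2$-$E$-algebra
\cite[\S5.3]{lurie} and depends only on $\Mod_K$.

\section{Twistings}\label{twistings}

\subsection{Twistings and their Jacobian elements}
Let $G$ be a finite product of unitary groups, of rank $r$, and put $R=E^{BG}$. For a
factor $U(d)$ with Chern roots $y_1,\dots,y_d$ we normalize the Chern classes by
\[
f(t)=\prod_i(t-y_i)=t^d-c_1t^{d-1}-\dots-c_d .
\]
Then $R_0$ is the power series ring over $E_0$ on the $r$ Chern classes of all the factors.
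We write $(c)$ for the ideal they generate and $\m_R$ for the maximal ideal.

\begin{defn}
A \emph{twisting} on $BG$ is a pointed map $w\colon BG\to B^2GL_1E$, that is, a class in
$(\gl E)^2(BG)$. We write $M(w)$ for the Thom spectrum of the loop map
$\Omega w\colon G\to BGL_1E$. It is an $\EE_1$-$E$-algebra.
\end{defn}

Fix a factor $U(d)$, and let $G'\subseteq G$ be obtained by replacing it with
$U(1)\times U(d-1)$. As $U(1)$ is central in $G'$, there is a map
\begin{equation}\label{action}
S^2\times BG'\lra BU(1)\times BG'\lra BG.
\end{equation}
The pullback of $w$ lies in $(\gl E)^2(BG')\oplus(\gl E)^0(BG')$. We call its second
component $u\in E^0(BG')^\times$ the \emph{transgression} of $w$ along $U(d)$. It takes
sums of twistings to products. Since $E^0(BG')=R_0[y]/f(y)$, we can write
\[
1-u=J_1+J_2y+\dots+J_dy^{d-1},\qquad J_k\in R_0 .
\]

\begin{defn}
The $r$ elements $J_k$ obtained from all factors of $G$ are the \emph{Jacobian elements} of
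$w$. We call $w$ \emph{regular} if they lie in $\m_R$ and are linearly independent in
$\m_R/\m_R^2$.
\end{defn}

\begin{lem}\label{transfer}
If a twisting $w$ on $\CP^\infty$ has transgression $u(t)$, then there is a twisting $w_d$
on $BU(d)$ with transgression $u(y)$.
\end{lem}

\begin{proof}
Let $w_d$ be the Becker--Gottlieb transfer of $\mathrm{pr}_1^*w$ along
$BU(1)\times BU(d-1)\to BU(d)$. By the double coset formula \cite{feshbach}, it restricts
to $\sum_i\mathrm{pr}_i^*w$ on the maximal torus. Restriction to the torus is injective on
$E^0(BU(1)\times BU(d-1))$.
\end{proof}

\subsection{The centre of a Thom spectrum}

\begin{prop}\label{centre}
Let $w$ be a regular twisting, $M=M(w)$ and $Z=Z(M)$. Then $Z$ is an $\EE_1$-$R$-algebra,
$Z\otimes_RE\simeq M$ as modules, and $Z_*=R_*/(J_1,\dots,J_r)$.
\end{prop}

\begin{proof}
The twisting classifies a local system $x\mapsto\cC_x$ on $BG$ of presentable $E$-linear
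$\infty$-categories, each equivalent to $\Mod_E$. Its colimit $\cD$ is $\Mod_M$, and the
structure functor $i_x\colon\cC_x\to\cD$ at the base point sends $E$ to $M$
\cite[\S7]{ccry}. For a space $Y$ over $BG$ put $Z^Y=\lim_{x\in Y}\End(i_x)$. This is an
$\EE_1$-algebra over $E^Y$. The universal property of $\cD$ gives $Z=Z^{BG}$, and
$Z^{\mathrm{pt}}=M$. The Gysin sequences of the sphere bundles $BU(k-1)\to BU(k)$ show that
$M\simeq Z/(c)=Z\otimes_RE$. Moreover $Z$ is $(c)$-complete, being the limit of the $Z^Y$
over the skeleta $Y$ of $BG$.

We first show that the $J_k$ vanish in $Z_0$. Pull the map of local systems
$i\colon\cC\to\cD$ back along \eqref{action}. We get a family, parametrized by $S^2$, of
local systems on $BG'$ with a map to the constant system $\cD$. The generator of
$\pi_2S^2$ acts on the identity of $\cC|_{BG'}$ by $u$. Since the family lies over $\cD$,
the induced automorphism of $i|_{BG'}$ is trivial. Thus $1-u$ maps to zero in
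$\pi_0Z^{BG'}$. By the Leray--Hirsch theorem this group is free over $Z_0$ on
$1,y,\dots,y^{d-1}$. So the $J_k$ vanish. Using the product of $Z$, we extend the unit to a
map of $R$-modules
\[
\phi\colon R/(J)=R/J_1\otimes_R\dots\otimes_RR/J_r\lra Z .
\]

Let $\mathbf k=R/\m_R$. Give $\mathbf k$ and $E/\m$ products \cite{strickland}. We claim
that $\pi_*(\mathbf k\otimes_RZ)\cong\pi_*(E/\m\otimes_EM)$ has dimension $2^r$ over the
graded field $\mathbf k_*$. The Pontryagin ring $H_*(G)$ is generated by the homology of
the subspaces $\Sigma\CP^{d-1}_+\subset U(d)$ of complex reflections. By definition of $u$,
the Thom spectrum over such a subspace is the cofibre of
$1-u\colon E\otimes\CP^{d-1}_+\to E$. The components of this map are the constant terms of
the $J_k$, which lie in $\m$. Hence the multiplicative Atiyah--Hirzebruch spectral sequence
\[
H_*(G;\mathbf k_*)\Longrightarrow\pi_*(E/\m\otimes_EM)
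\]
has untwisted coefficients and is generated by permanent cycles. It collapses, which proves
the claim.

As $w$ is regular, $\mathbf k$ has $R/(J)$ as a tensor factor. The Bockstein operations
$Q_1,\dots,Q_r$ of the factors $R/J_l$ therefore act naturally on $\mathbf k$-homology. The
group $\pi_*(\mathbf k\otimes_RR/(J))$ has a basis of exterior monomials in $r$ odd
classes, on which the $Q_l$ act as the partial derivatives up to sign (compare
\cite[\S4]{jw}). So every non-zero graded subspace which is stable under the $Q_l$ contains
$1$. But $\phi_*(1)$ is the unit of the non-zero ring $\pi_*(\mathbf k\otimes_RZ)$. Hence
$\phi_*$ is injective, and by the claim it is bijective.

Let $C$ be the cofibre of $\phi$. Then $C/(c)$ is a finite $E$-module with trivial
$E/\m$-homology, so it vanishes. Since $C$ is $(c)$-complete, $C=0$.
\end{proof}

For $s=n$, the following converse is due to Hopkins and Lurie \cite{hl}.

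\begin{lem}\label{torus}
Let $a_1,\dots,a_s$ be part of a regular system of parameters of $E_0$, and let $K$ be an
$\EE_1$-$E$-algebra with $K_*=E_*/(a_1,\dots,a_s)$. Then $K\simeq M(w)$ for a regular
twisting $w$ on $BU(1)^s$ whose Jacobian elements have constant terms $a_1,\dots,a_s$.
\end{lem}

\begin{proof}
Let $Y$ be the space of pairs consisting of a point $\cC$ of $B^2GL_1E$ and an $E$-linear
functor $\cC\to\Mod_K$ equivalent to the free module functor. There is a fibration
$BGL_1K\to Y\to B^2GL_1E$. Its boundary maps are induced by $E\to K$, so they are onto.
Thus $Y$ has homotopy in even degrees only, and $\pi_2Y=1+(a_1,\dots,a_s)$. The classes
$1-a_l$ define a map $\bigvee S^2\to Y$, which extends over $BU(1)^s$. We obtain a twisting
$w$ with the stated constant terms, hence regular, and an algebra map $M(w)\to K$. As a
module, $M(w)$ is the tensor product of the Thom spectra $E/a_l$ over the circles. So this
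map is an equivalence.
\end{proof}

\subsection{Lagrange multipliers}
A formal subscheme of $\operatorname{Spf}R_0$ need not come from a map of spaces. The next
lemma nevertheless lets us restrict a twisting to it.

Let $G_1$ be a product of groups $U(d)$ with $d<p^n$. Index its Chern classes $c_\alpha$ by
a set $S$. Let $w$ be a twisting on $BG_1$ whose Jacobian elements $J_\alpha(c)$ have
constant terms $a_\alpha\in\m$. Let $\varphi_\alpha\in E_0[[X_1,\dots,X_s]]$, for
$\alpha\in S$, be series without constant term, and put
\begin{equation}\label{linear}
\ell_l=\sum_{\alpha\in S}\frac{\partial\varphi_\alpha}{\partial X_l}(0)\,a_\alpha\in\m/\m^2,
\qquad 1\leq l\leq s.
\end{equation}
Let $G=G_1\times U(1)^s\times U(1)^S$ and write $R_0=E_0[[c_\alpha,X_l,\lambda_\alpha]]$.

\begin{lem}\label{lagrange}
Suppose that $\ell_1,\dots,\ell_s$ are linearly independent. Then there is a regular
twisting $\tilde w$ on $BG$, trivial on $BU(1)^S$, such that $Z=Z(M(\tilde w))$ has the
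following properties.
\begin{enumerate}
\item $Z_0=E_0[[X]]/(b_1,\dots,b_s)$, where $b_l(0)\equiv\ell_l \bmod\m^2$.
\item The substitution $c_\alpha\mapsto\varphi_\alpha(X)$, $\lambda_\alpha\mapsto0$
defines a surjection from $Z_0$ to $E_0[[X]]/(J_\alpha(\varphi(X)):\alpha\in S)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $G_0=G_1\times U(1)^s$ and $g_\alpha=c_\alpha-\varphi_\alpha(X)$. The unit $1+g_\alpha$
is adjoint to a map $BG_0\wedge S^2\to B^2GL_1E$. The target has even homotopy, so this map
extends to a map $w_\alpha$ on $BG_0\wedge\CP^\infty$. We regard $w_\alpha$ as a twisting
on $BG$, using the circle indexed by $\alpha$, and set $\tilde w=w+\sum_\alpha w_\alpha$.

Along the circle $\alpha$, only $w_\alpha$ has a non-trivial transgression. It equals
$1+g_\alpha$ for $\lambda_\alpha=0$, and it equals $1$ for $c=X=0$.

Now consider a factor $U(d)$ of $G_0$. Pullback along \eqref{action} has the form
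$g\mapsto g+\epsilon\,\partial g$, where $\epsilon=t|_{S^2}$ and $\partial$ is the
invariant derivation in the Chern root $y$. It sends $1+g_\alpha$ to
$(1+g_\alpha)(1+\epsilon\,\partial g_\alpha/(1+g_\alpha))$. By interchanging the two
$2$-spheres, we see that the transgression of $w_\alpha$ along $U(d)$ is
\[
1+\lambda_\alpha\,\partial g_\alpha/(1+g_\alpha)\quad\bmod\lambda_\alpha^2 .
\]
Differentiate $f(t)$ with respect to its root $y$. By \eqref{additive} and $d<p^n$, this
gives $\partial c_k=y^{k-1}$ in $E^0(BG')/\m_R=\kappa[y]/y^d$.

It follows that the Jacobian elements of $\tilde w$ form three families. Modulo
$(\lambda)$ they are $-g_\alpha$, $J_\alpha(c)$ and $0$. Modulo $\m_R^2$ they are
\[
-g_\alpha,\qquad J_\alpha(c)-\lambda_\alpha,\qquad
\sum_\alpha\frac{\partial\varphi_\alpha}{\partial X_l}(0)\,\lambda_\alpha .
\]
The first two families eliminate the variables $c_\alpha$ and $\lambda_\alpha$, so the
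quotient of $R_0$ by them is $E_0[[X]]$. In this quotient the third family consists of
series $b_l$ with $b_l(0)\equiv\ell_l$. Hence $\tilde w$ is regular, and both assertions
follow from Proposition \ref{centre}.
\end{proof}

\subsection{The case of the circle}
We now construct a twisting whose Jacobian element cuts out the points of order $p$.

\begin{lem}\label{circle}
Let $e$ divide $p-1$. There is a twisting on $\CP^\infty$ whose Jacobian element
$\sum_{k\geq1}a_kt^{k-1}$ is a unit multiple of $\pp(t)$, and such that $a_{ep^j}$ has type
$j$ for $0\leq j<n$. Moreover, $a_k\in I_s+\m^2$ whenever $k<p^s\leq p^n$.
\end{lem}

\begin{proof}
Burklund, Schlank and Yuan \cite[\S8]{bsy} prove that there is an $\EE_\infty$-map to $E$
from the periodic bordism spectrum $MUP$, the Thom spectrum over $\Omega^\infty ku$. Let
$\chi(t)$ be the coordinate it defines. Put $q=1+p$. The centre of the Morava stabilizer
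group provides an $\EE_\infty$-automorphism of $E$ which fixes $E_0$ and sends $t$ to
$[q](t)$. The orientation and its composite with this automorphism differ by a map of
spectra $\rho\colon ku\to\gl E$ \cite{abghr}, a version of Bott's cannibalistic class. On
the tautological line bundle,
\[
\rho(L)=\chi([q](t))/\chi(t).
\]
Apply $\rho$ to the class in $ku^2(\CP^\infty)$ which corresponds to $L-1$ under Bott
periodicity. On $S^2\times\CP^\infty$ we have $HL-1=(L-1)+(H-1)L$, where $H$ is the Hopf
bundle. So the resulting twisting has transgression $\rho(L)$.

If $w'$ is any twisting with transgression $u'$, then $[q]^*w'-qw'$ has transgression
$u'([q](t))^q/u'(t)^q$. Adding it has the effect of replacing $\chi$ by
$\chi\cdot(u')^q$. Suppose that $e>1$. We may take $w'$ trivial on $\CP^{e-1}$ and
arbitrary on the next cell. The map $S^2\times\CP^{e-1}\to\CP^e$ has degree $e$, which is a
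unit. Hence $u'\equiv1+at^{e-1}\bmod t^e$ with $a\in E_0$ arbitrary. Write
\[
\frac{t}{\chi}\,\frac{d\chi}{dt}\equiv\sum_{i\geq0}\gamma_it^i \bmod\m,\qquad\gamma_0=1.
\]
Since $e-1$ is a unit as well, we can arrange that $\gamma_{e-1}\neq0$. For $e=1$ this
holds already. Writing $\chi$ modulo $\m$ as a constant times $t\prod_l(1-z_lt^l)$, we get
$\gamma_i=-\sum_{l\mid i}l\,z_l^{i/l}$ for $i>0$. Thus $\gamma_{pi}=\gamma_i^p$, and
$\gamma_{(e-1)p^j}\neq0$ for all $j$.

Expand $\chi([q](t))=\chi(t+_F[p](t))$ in powers of $[p](t)$. By \eqref{additive}, the
Jacobian element is $-\pp(t)$ times a series congruent to $\sum\gamma_it^i$ modulo
$\m+(t^{p^n-1})$. By \eqref{pseries},
\[
a_k\equiv-\sum_{p^j\leq k}\gamma_{k-p^j}\,v_j\bmod\m^2\qquad(k<p^n),
\]
and the lemma follows.
\end{proof}

\section{Realization of level rings}\label{realization}

\subsection{The main result}
For $1\leq s\leq n$, let $D_s$ be the ring which classifies level structures $(\Z/p)^s\to F$.
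By \cite[Prop.~4.3]{drinfeld} and \cite{subgroups}, it is a regular extension of degree
$\prod_{i<s}(p^n-p^i)$. It is generated by the coordinates $y_1,\dots,y_s$ of the basis
points, and $GL_s(\F_p)$ acts faithfully on it. Let $H_i\subset\m_{D_s}$ be the subgroup
generated by $y_1,\dots,y_i$ under $F$. It has $p^i$ elements, and $\prod_{h\in H_s}(t-h)$
divides $[p](t)$.

Let $e$ divide $p-1$. Let $\Gamma\subset GL_s(\F_p)$ consist of the upper triangular
matrices with diagonal entries in $\mu_e$, and put
\[
A_{s,e}=D_s^\Gamma .
\]
Thus $A_{n,p-1}$ is the Iwahori ring and $A_{n,1}$ is the pro-$p$ Iwahori ring.

\begin{thm}\label{main}
For all $1\leq s\leq n$ and $e\mid p-1$ there is an $\EE_1$-$E$-algebra $K$ with
$K_*=E_*/I_s$ and $Z(K)_*\cong A_{s,e}\otimes_{E_0}E_*$ as $E_*$-algebras. In particular,
$A_{s,e}$ is realizable.
\end{thm}

The proof uses the following description of $A_{s,e}$, which we establish in the appendix.
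The orbit $\Gamma y_i$ has $d_i=ep^{i-1}$ elements. Put
\[
f_i(t)=\prod_{h\in\Gamma y_i}(t-h)\in A_{i,e}[t],\qquad x_i=-f_i(0).
\]

\begin{prop}\label{rings}
\begin{enumerate}
\item $A_{s,e}=E_0[x_1,\dots,x_s]$, and this is a regular extension of degree
$e^{-s}(p^n-1)\cdots(p^{n-s+1}-1)$.
\item $f_i(t)$ divides $\pp(t)$, and $f_i(t)\equiv t^{d_i}-x_i$ modulo the ideal
$(x_1,\dots,x_{i-1})$ of $A_{i,e}$.
\item $A_{s,e}/(x_1,\dots,x_s)=E_0/I_s$.
\item Let $0\leq j<n$ and let $A_{n,1}\to B$ be a local map to a Noetherian local ring. If
$x_{j+1}\in\m_B^2$ and $x_i=0$ in $B$ for $i>j+1$, then $\m B\subseteq\m_B^{p^{n-j}}$.
\end{enumerate}
\end{prop}

\subsection{Proof of Theorem \ref{main}: the centre}
Write $A=A_{s,e}$. Let $G_1=\prod_{i\leq s}U(d_i)$, with Chern classes $c_{ik}$ for
$1\leq k\leq d_i$. By Proposition \ref{rings} there are polynomials
$\varphi_{ik}\in E_0[X_1,\dots,X_i]$ with
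\begin{equation}\label{phi}
f_i(t)=t^{d_i}-\sum_k\varphi_{ik}(x)\,t^{d_i-k},\qquad
\varphi_{ik}\equiv\delta_{k,d_i}X_i\bmod(X_1,\dots,X_{i-1}).
\end{equation}
Take the twisting of Lemma \ref{circle}, with Jacobian element $b(t)=\sum a_kt^{k-1}$. For
$\nu\in\{0,1\}^s$, Lemma \ref{transfer} gives a twisting $\sum_i\nu_iw_{d_i}$ on $BG_1$.
Its Jacobian elements $J_{ik}$ are the coefficients of the remainder of $\nu_ib(y)$ on
division by the $i$-th Chern polynomial. Their constant terms are $\nu_ia_k\in\m$. Since
$f_i$ divides $b$, we have
\begin{equation}\label{critical}
J_{ik}(\varphi(x))=0\quad\text{in }A.
\end{equation}

By \eqref{phi}, the classes \eqref{linear} are
\[
\ell_l=\nu_l\,a_{d_l}+\sum_{i>l}\nu_i\sum_k\frac{\partial\varphi_{ik}}{\partial X_l}(0)\,a_k .
\]
They lie in the span of $v_0,\dots,v_{s-1}$. Their determinant with respect to this basis
is a homogeneous polynomial $\Delta(\nu)$ of degree $s$. As $\ell_l$ involves only
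$\nu_l,\dots,\nu_s$, the coefficient of $\nu_1\cdots\nu_s$ in $\Delta$ is the determinant
of $a_{d_1},\dots,a_{d_s}$. This is non-zero, because $a_{d_l}$ has type $l-1$. The same
coefficient is, up to sign, the alternating sum of the values of $\Delta$ on $\{0,1\}^s$.
So we can choose $\nu$ such that the $\ell_l$ are independent.

Lemma \ref{lagrange} now provides an algebra $M=M(\tilde w)$ whose centre $Z$ is even, with
$Z_0$ regular of dimension $n$. By \eqref{critical}, the substitution
\[
c_{ik}\mapsto\varphi_{ik}(x),\qquad X_l\mapsto x_l,\qquad\lambda_{ik}\mapsto0
\]
defines a surjection $Z_0\to A$. Since $Z_0$ is a domain and $A$ has dimension $n$, this is
an isomorphism.

\subsection{Proof of Theorem \ref{main}: removing a Clifford algebra}\label{morita}
It remains to show that $M$ is Morita equivalent to an algebra with homotopy ring $E_*/I_s$.

The kernel of $R_0\to E_0$ is generated by the regular sequence
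$g_\alpha,\lambda_\alpha,X_l$. The elements $g_\alpha$ and $\lambda_\alpha$ vanish in
$Z_0=A$. The $x_l$ form a regular sequence in $A$, by Proposition \ref{rings}(1) and (3).
So $M\simeq Z\otimes_RE$ is a sum of $4^{|S|}$ shifts of $Z/(x_1,\dots,x_s)$. Thus $M_*$ is
free of rank $4^{|S|}$ over $E_*/I_s$.

Since $\tilde w$ is trivial on $BU(1)^S$, there is an algebra map $E[U(1)^S]\to M$, and the
local system $\End(i_x)$ on $BU(1)^S$ is given by conjugation. The fundamental classes of
the circles give elements $\sigma_\alpha\in M_1$ which anticommute and have square zero. For
the $2$-skeleton $Y=\bigvee_SS^2$ we have a fibre sequence
\[
Z^Y\lra M\lra\prod_{\alpha\in S}\Sigma^{-1}M .
\]
On homotopy groups, the second map is given up to sign by the graded commutators with the
$\sigma_\alpha$. The class $\lambda_\alpha\in\pi_0Z^Y$ is the boundary of a unit of $E_*$
placed in the factor $\alpha$. This class vanishes, since it does so in $Z_0$. Hence there
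are elements $\tau_\alpha\in M_{-1}$ with
\[
\sigma_\beta\tau_\alpha+\tau_\alpha\sigma_\beta=\delta_{\alpha\beta}.
\]

Fix $\alpha$. Then $\varepsilon=\sigma_\alpha\tau_\alpha$ and $\tau_\alpha\sigma_\alpha$
are complementary idempotents. They are equivalent, by means of $\sigma_\alpha$ and
$\tau_\alpha\sigma_\alpha\tau_\alpha$. So $M_*$ is a graded $2\times2$ matrix ring over
$\varepsilon M_*\varepsilon$. For $\beta\neq\alpha$, the idempotent $\varepsilon$ commutes
with $\sigma_\beta$. Therefore the elements $\varepsilon\sigma_\beta$ and
$\varepsilon\tau_\beta\varepsilon$ satisfy the same relations in
$\varepsilon M_*\varepsilon$, and we can iterate.

We end with an idempotent $\varepsilon\in M_0$ such that $M_*$ is a graded matrix ring of
size $2^{|S|}$ over $\varepsilon M_*\varepsilon$. Comparing ranks, we find
$\varepsilon M_*\varepsilon=E_*/I_s$. The summand $\varepsilon M$ is a compact generator of
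$\Mod_M$. Its endomorphism algebra $K$ has $K_*=E_*/I_s$ and $Z(K)\simeq Z$. \qed

\section{Obstructions to realization}\label{obstructions}

In this section we show that power operations constrain the Jacobian elements of every
twisting, and we deduce the second theorem of the introduction.

\subsection{A norm congruence}
Let $R=E^{\CP^\infty}$, so that $R_0=E_0[[t]]$. Let $z\in R^0(BC_p)$ be the Euler class of
a faithful character. We reduce the total power operation $P\colon R_0\to R^0(BC_p)$ modulo
$z^p$. It then takes values in $R_0[z]/(pz,z^p)$. Being invariant under the automorphisms
of $C_p$, it has the form
\[
P(x)=x^p+\theta(x)z^{p-1},\qquad\theta(x)\in R_0/p .
\]
The operation $P$ is multiplicative. Its deviation from additivity is
$C(x,y)=((x+y)^p-x^p-y^p)/p$ times the transfer $\pp(z)$. Hence
\begin{equation}\label{theta}
\theta(xy)=x^p\theta(y)+y^p\theta(x),\qquad
\theta(x+y)=\theta(x)+\theta(y)+v_1C(x,y).
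\end{equation}
By naturality, $\theta$ maps $E_0$ to $E_0/p$, and $\theta(t)\in(t)$. Thus $\theta$
preserves the ideals $(t^k)$. The next statement is a truncated analogue of Ando's norm
condition \cite{ando}.

\begin{prop}\label{norm}
The transgression $u$ of any twisting on $\CP^\infty$ satisfies
\[
P(u(t))=\prod_{a=0}^{p-1}u(t+_F[a](z))\quad\text{in }R_0[z]/(pz,z^p).
\]
\end{prop}

\begin{proof}
Pull the twisting back along the multiplication of $\CP^\infty$ and subtract its pullback
along the first projection. As $\gl R$ is the connective cover of $(\gl E)^{\CP^\infty}$,
we obtain a class $w\in(\gl R)^2(\CP^\infty)$. Its transgression is $u(t+_Ft')$, where $t'$
is the new coordinate.

Let $T=C_p\times U(1)$ and $\chi_a(\zeta,x)=\zeta^ax$. In $(\gl R)^2(BT)$, let $w'$ be the
transfer of $w$ from $U(1)$, and let $w''=\sum_a\chi_a^*w$. Both classes are invariant
under the shear $(\zeta,x)\mapsto(\zeta,\zeta x)$. Both restrict to $pw$ on $BU(1)$, and
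$w'$ restricts to zero on $BC_p$. So
\[
\delta=w'-w''+\mathrm{pr}_1^*(w''|_{BC_p})
\]
is shear invariant and vanishes on $BC_p$ and on $BU(1)$.

Consider the Atiyah--Hirzebruch spectral sequences of $\gl R$ for $BT$, $BC_p$ and $BU(1)$.
Since $R_0$ is torsion free, the only possible group in total degree one is
$\operatorname{Hom}(C_p,R_0^\times)$. It vanishes for odd $p$. For $p=2$ its generator is a
permanent cycle, represented by the sphere of the sign representation. Hence no
differential hits total degree two. The leading term of a class of degree two is therefore
a well-defined, natural element of ordinary cohomology.

The leading term of $\delta$ cannot lie in $H^2(BT;R_0^\times)$, because this group is
detected on $BC_p$ and $BU(1)$. Suppose that it lies in $H^{2k}(BT;R_0)$ with
$2\leq k\leq p$. Write $H^*(BT;R_0)=R_0[\bar z,\bar t\,]/(p\bar z)$. The leading term has
the form $\sum_{0<i<k}h_i\bar z^{k-i}\bar t^{\,i}$ with $h_i\in R_0/p$, and it is invariant
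under $\bar t\mapsto\bar t+\bar z$. If $i$ is maximal with $h_i\neq0$, invariance gives
$ih_i=0$. This is impossible since $i<p$. So $\delta$ vanishes on the $(2p+1)$-skeleton of
$BT$.

In particular, $\delta$ vanishes on $(S^{2p-1}/C_p)\times S^2$. Take its component along
$S^2$, a unit of $R^0(S^{2p-1}/C_p)=R_0[z]/(pz,z^p)$. Transfers in $\gl R$ are
multiplicative norms, so $w'$ contributes $P(u(t))$. The class $w''$ contributes the
product in the statement, and the third summand of $\delta$ contributes $1$.
\end{proof}

\begin{lem}\label{recursion}
Let $b=\sum b_kt^k$ be the Jacobian element of a twisting on $\CP^\infty$, and let $N=p^i$
with $1\leq i\leq n$. If $b_k\in\m$ for $k<N-1$, then
\[
b_{N-1}\equiv-\theta(b_{N/p-1})\quad\bmod\ (p)+\m^2+\m b_{N-1}.
\]
\end{lem}

\begin{proof}
We compare the coefficients of $t^{N-p}z^{p-1}$ in Proposition \ref{norm}, with $u=1-b$.

On the left, work modulo $(p)+\m^2+(t^{N-p+1})$. The series $b$ lies in the ideal
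$\mathfrak a=\m+(t^{N-1})$. Both $\mathfrak a^2$ and $v_1\mathfrak a$ vanish; for $n=1$ the
latter holds because $\m=(p)$. So \eqref{theta} gives
$\theta(1-b)\equiv-\sum_{k<N-1}\theta(b_k)t^{pk}$. The coefficient in question is
$-\theta(b_{N/p-1})$.

On the right, work modulo $\m^2+\m b_{N-1}+(t,z)^N$. By \eqref{additive}, the product
equals $1-\sum_a\sum_{k<N}b_k(t+az)^k$. The coefficient in question is
$-\binom{N-1}{p-1}b_{N-1}\sum_aa^{p-1}$, which is $b_{N-1}$ modulo $p$.
\end{proof}

\begin{lem}\label{type}
If $x\in\m$ has type $j$, then every lift of $\theta(x)$ to $E_0$ has type $j+1$.
\end{lem}

\begin{proof}
Take the twisting of Lemma \ref{circle} with $e=1$, and put $u_l=a_{p^l}$. Then $u_l$ has
type $l$ for $0\leq l\leq n$, and $a_k\in\m$ for $k<p^n$. By Lemma \ref{recursion},
$\theta(u_l)$ has type $l+1$ for $l<n$. Now $x\equiv\sum_{l\leq j}r_lu_l\bmod\m^2$ with
$r_j$ a unit. By \eqref{theta}, $\theta(x)\equiv\sum_lr_l^p\theta(u_l)\bmod(p)+\m^2$.
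\end{proof}

\begin{cor}\label{degree}
If the Jacobian element $b$ of a twisting on $\CP^\infty$ has constant term of type $j<n$,
then $b$ has Weierstrass degree at most $p^{n-j}-1$.
\end{cor}

\begin{proof}
Suppose that $b_k\in\m$ for all $k<p^{n-j}-1$. By induction on $i$, the last two lemmas
show that $b_{p^i-1}$ has type $j+i$ for $i\leq n-j$. So $b_{p^{n-j}-1}$ is a unit.
\end{proof}

\subsection{Extensions with one generator}
Let $\mathcal A$ be an $\EE_2$-$E$-algebra which realizes $A$, and let $x_1,\dots,x_s$ be a
regular sequence in $A$. Hahn and Wilson \cite[Thm.~1]{hw}, following Angeltveit, show that
a quotient of an even $\EE_2$-ring by a sequence of even elements is an $\EE_1$-algebra in
left modules over that ring. Give $K=\mathcal A/(x_1,\dots,x_s)$ such a structure. Then $K$
is an $\EE_1$-$E$-algebra, and the monoidal $\infty$-category of left $\mathcal A$-modules
acts $E$-linearly on right $K$-modules. Taking endomorphisms of the unit, we obtain a map
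of $E_0$-algebras
\begin{equation}\label{central}
A\lra Z(K)_0 .
\end{equation}

\begin{prop}\label{monogenic}
Let $A=E_0[[X]]/(b)$, where $b(0)$ has type $j<n$. If $A$ is realizable, then it is free
over $E_0$ of rank at most $p^{n-j}-1$.
\end{prop}

\begin{proof}
The ring $A$ is regular of dimension $n$, and $A/X=E_0/b(0)$. Let $K=\mathcal A/X$. By Lemma
\ref{torus}, Proposition \ref{centre} and Corollary \ref{degree}, $Z(K)_0$ is a non-zero
free $E_0$-module of rank at most $p^{n-j}-1$. The image of \eqref{central} thus has
dimension $n$. As $A$ is a domain, \eqref{central} is injective. So $A$ is finite over
$E_0$, and the assertion follows from Weierstrass preparation.
\end{proof}

\subsection{Maximality of the pro-$p$ Iwahori ring}
Let $K$ be any $\EE_1$-$E$-algebra with $K_*=E_*/\m$, and let $Z=Z(K)$. By Lemma
\ref{torus} and Proposition \ref{centre},
\[
Z_0=E_0[[t_1,\dots,t_n]]/(J_1,\dots,J_n),\qquad J_l(0)=v_{l-1}.
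\]
This is a complete regular local ring with parameters $t_1,\dots,t_n$.

\begin{lem}\label{curve}
Let $N\geq2$ and let $Z_0/\m Z_0\to\kappa[X]/X^N$ be a surjection of $\kappa$-algebras, with
$t_l\mapsto\xi_lX+\cdots$. If $\sum_l\xi_lv_{l-1}$ has type $j$, then $N<p^{n-j}$.
\end{lem}

\begin{proof}
Lift the images of the $t_l$ to polynomials $\varphi_l\in XE_0[X]$, and apply Lemma
\ref{lagrange} with $s=1$ to the twisting of $K$. We get a realizable ring $E_0[[X]]/(b)$,
with $b(0)$ of type $j$, which maps onto $\kappa[X]/X^N$. Now use Proposition
\ref{monogenic}.
\end{proof}

\begin{thm}\label{sharp}
Let $A$ be a realizable regular extension.
\begin{enumerate}
\item If $A$ contains $A_{n,1}$ as an $E_0$-subalgebra, then $A=A_{n,1}$.
\item If $A$ is generated over $E_0$ by one element, then its degree is at most $p^n-1$.
\item If $A$ is realized by an $\EE_\infty$-$E$-algebra, then $A=E_0$.
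\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $K$ be the quotient of a realization by a regular system of parameters of $A$. Then
$K_*=E_*/\m$, and \eqref{central} gives local maps $A_{n,1}\subseteq A\to Z_0$. We claim
that the generators $x_1,\dots,x_n$ of $A_{n,1}$ are independent in $\m_{Z_0}/\m_{Z_0}^2$.

If not, there is a $j$ such that $x_{j+2},\dots,x_n$ are independent and $x_{j+1}$ lies in
their span. The ring $B=Z_0/(x_{j+2},\dots,x_n)$ is then regular of dimension $j+1$, and
$x_{j+1}\in\m_B^2$. Put $N=p^{n-j}$. By Proposition \ref{rings}(4), $B/\m_B^N$ is a
quotient of $Z_0/\m Z_0$. It is therefore isomorphic to
$\kappa[X_0,\dots,X_j]/(X_0,\dots,X_j)^N$. So every non-zero linear form $\xi$ on
$\m_B/\m_B^2$ is the linear term of a surjection $Z_0/\m Z_0\to\kappa[X]/X^N$. The linear
map $\xi\mapsto\sum_l\xi(t_l)v_{l-1}\in\m/\m^2$ is injective, and its source has dimension
$j+1$. Hence it takes a value of type at least $j$. This contradicts Lemma \ref{curve}.

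It follows that $A_{n,1}\to Z_0$ is onto, and so it is an isomorphism. The kernel of
$A\to Z_0$ is a prime ideal which meets $E_0$ in zero, so it vanishes. Thus $A=A_{n,1}$.

(2) We may assume that $A=E_0[x]\neq E_0$ with $x\in\m_A$. Then $x\notin\m_A^2$, by
Nakayama's lemma. Since $E_0[[X]]$ is factorial, $A=E_0[[X]]/(b)$. The ring
$A/x=E_0/b(0)$ is regular of dimension $n-1$, so $b(0)\in\m\setminus\m^2$. Proposition
\ref{monogenic} applies.

(3) In this case $\theta$ extends to a map $A\to A/p$ which satisfies \eqref{theta}. If
$A\neq E_0$, then $\m/\m^2\to\m_A/\m_A^2$ is not onto, and hence not injective. Among the
elements of $\m\setminus\m^2$ which lie in $\m_A^2$, choose $x$ of maximal type $j$. By
\eqref{theta}, a lift of $\theta(x)$ to $E_0$ lies in $\m_A^2+pA=\m_A^2+pE_0$. So some lift
lies in $\m_A^2$. It has type $j+1$ by Lemma \ref{type}. Thus it is a unit or it
contradicts the choice of $x$, and both are impossible.
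\end{proof}

\begin{rem}
Regularity is needed in (2) and (3), as the $\EE_\infty$-algebras $E^{BC_{p^r}}$ show.
\end{rem}

\section{Examples}\label{examples}

We finish by applying our results to the three classical families of levels. Let $r\geq1$.

\subsection{The levels $\Gamma_1(p^r)$ and $\Gamma_0(p^r)$}
The ring of level $\Gamma_1(p^r)$ is $E_0[[y]]/\pp([p^{r-1}](y))$. It is regular, because
the defining series has constant term $p$. Its degree is $p^{(r-1)n}(p^n-1)$.

The ring of level $\Gamma_0(p^r)$ is its subring of invariants under $(\Z/p^r)^\times$. By
the argument for Proposition \ref{rings}(1), this subring is regular and generated by
$\prod_a[a](y)$, where $a$ runs through $(\Z/p^r)^\times$. Its degree is
$p^{(r-1)(n-1)}(p^n-1)/(p-1)$.

For $r=1$ the two rings are $A_{1,1}$ and $A_{1,p-1}$. Theorems \ref{main} and
\ref{sharp}(2) give:

\begin{cor}
The ring of level $\Gamma_1(p^r)$ is realizable if and only if $r=1$. For $n\geq2$, the
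same holds for $\Gamma_0(p^r)$.
\end{cor}

In particular, the quotients of $E^0(BC_p)$ and $E^0(B\Sigma_p)$ by their transfer ideals
are realized by centres of $\EE_1$-structures on $E/p$. For $n=2$ the second quotient is the
complete local ring $W(\kappa)[[x,y]]/(xy-p)$ of the modular stack of level $\Gamma_0(p)$ at
a supersingular point \cite{km}.

\subsection{The levels $\Gamma(p^r)$}
Drinfeld's ring of level $p^r$ is a regular extension of degree $|GL_n(\Z/p^r)|$
\cite{drinfeld}. It contains $A_{n,1}$, with equality only for $n=r=1$. Theorems \ref{main}
and \ref{sharp}(1) give:

\begin{cor}
The ring of level $\Gamma(p^r)$ is realizable if and only if $n=r=1$.
\end{cor}

\appendix

\section{The level rings}

\begin{proof}[Proof of Proposition \ref{rings}]
(1) Let $A'=E_0[x_1,\dots,x_s]\subseteq A_{s,e}$. The element $x_i$ is given by a power
series in $y_1,\dots,y_i$, which becomes a unit times $y_i^{d_i}$ when
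$y_1=\dots=y_{i-1}=0$. By repeated Weierstrass preparation, $D_s/\m_{A'}D_s$ has dimension
at most $\prod d_i=|\Gamma|$. So $D_s$ is generated by $|\Gamma|$ elements over $A'$. Its
generic rank is at least $|\Gamma|$, by Galois theory. Hence $D_s$ is free of rank
$|\Gamma|$ over $A'$, and $A'$ has the same fraction field as $A_{s,e}$. By faithful
flatness $A'$ is regular, hence normal. So $A'=A_{s,e}$, and the degree is that of $D_s$
divided by $|\Gamma|$.

(2) The polynomial $f_i$ divides $\pp$ over $D_i$. By Weierstrass division it does so over
$A_{i,e}$.

For the congruence, first let $e=1$ and $q=p^{i-1}$. The case $i=1$ is clear. For $i>1$,
work in $D_i/(x_1,\dots,x_{i-1})$. There $p=0$, because $\pp(x_1)=0$. By induction,
$f_l=t^{d_l}$ for $l<i$. The set $H_{i-1}\setminus0$ is the disjoint union of the
$\mu_{p-1}$-multiples of the orbits $\Gamma y_l$ with $l<i$. Hence
$\prod_{h\in H_{i-1}}(t-h)=t^q$. Translating by $y_i$, we see that $f_i$ is a unit multiple
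of $(t-y_i)^q=t^q-y_i^q$. By uniqueness of Weierstrass polynomials, $f_i=t^q-x_i$. The
congruence descends to $A_{i,1}$ by faithful flatness.

For general $e$, let $\tilde f_i$ and $\tilde x_i$ denote the elements just considered.
Then $f_i(t)=\prod_{\omega\in\mu_e}\omega^q\tilde f_i(t/\omega)$. So $x_i=\tilde x_i^e$,
and $f_i\equiv t^{d_i}-x_i$ modulo $(\tilde x_1,\dots,\tilde x_{i-1})$. The diagonal group
$\mu_e^i$ acts on $A_{i,1}$ by scaling the $\tilde x_l$. Averaging over it shows that
$(\tilde x_1,\dots,\tilde x_l)\cap A_{i,e}=(x_1,\dots,x_l)$ for $l\leq i$.

(3) By (2), $\prod_{h\in H_s}(t-h)\equiv t^{p^s}$ modulo $(x_1,\dots,x_s)$. This product
divides $[p](t)$, so $I_s\subseteq(x_1,\dots,x_s)$. Thus $A_{s,e}/(x_1,\dots,x_s)$ is a
quotient of the domain $E_0/I_s$. It has dimension at least $n-s$, so the two are equal.

(4) Put $N_i(t)=\prod_{h\in H_i}(t+_Fh)\in A_{n,1}[[t]]$. The series $N_{i-1}$ takes the
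value $\omega N_{i-1}(y_i)$ on the coset $\omega y_i+_FH_{i-1}$, and
$N_{i-1}(y_i)=\pm x_i$. Therefore $N_i$ and
\[
N_{i-1}(t)^p-N_{i-1}(y_i)^{p-1}N_{i-1}(t)
\]
both have Weierstrass degree $p^i$ and vanish on $H_i$. So they differ by a unit. Let
$\mathfrak h_i$ be the ideal generated by the coefficients of $N_i$ in degrees below $p^i$.
Then $\mathfrak h_n=\m A_{n,1}$ and
\[
\mathfrak h_i\subseteq(x_i^{p-1})+\mathfrak h_{i-1}^p+p\,\mathfrak h_{i-1}.
\]
We may assume that $\m B\neq0$. Let $o_i$ be the $\m_B$-adic order of $\mathfrak h_iB$.
Then $o_n$ is finite, $p$ has order at least $o_n$, and $o_j\geq1$. Since $2(p-1)\geq p$,
induction gives $o_i\geq\min(p^{i-j},o_n+1)$ for $i>j$. For $i=n$ this forces
$o_n\geq p^{n-j}$.
\end{proof}

\end{document}
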